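\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{{\rm Ric}}
\newcommand{\di}{{\rm div}}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[The exact Liouville range for $\Delta_pv+av^q=0$]{The exact Liouville range for $\Delta_pv+av^q=0$ under nonnegative Ricci curvature and prescribed volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a>0$. We determine all dimensions $n\geq3$, exponents $p>1$, $q\in\R$ and volume growth functions for which some complete manifold with nonnegative Ricci curvature carries a positive solution of $\Delta_pv+av^q=0$. Above the Sobolev exponent the only obstruction is the divergence of one volume integral. For each $k\in(1,n)$ we also construct a single positively curved metric on $\R^n$, with volume growth of order $k$, on which the existence question is decided for all $p$ and $q$. On this manifold a solution exists exactly when $q$ exceeds both the Sobolev exponent of dimension $n$ and the Serrin exponent of dimension $k$, and then there are infinitely many solutions of finite energy.
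\end{abstract}
\maketitle

\section{Introduction}
Liouville theorems on complete manifolds come from two kinds of hypotheses. A lower bound for the Ricci curvature gives them through Bochner's formula and gradient estimates. An upper bound for the volume of large balls gives them through test functions. We ask what the two hypotheses give together for the equation
\begin{align}\label{equ0}
\Delta_pv+av^q=0,\qquad \Delta_pv=\di(|\nabla v|^{p-2}\nabla v),
\end{align}
where $p>1$, $a>0$ and $q\in\R$. Throughout, $(M,g)$ is complete, connected and noncompact, of dimension $n\geq3$. We write $V(r)$ for the volume of the ball $B_r$ about a fixed point, and $p^*=np/(n-p)$ when $p<n$.

We first recall what is known when $\ric\geq0$. Gidas-Spruck \cite{GS} treated the subcritical case for $p=2$, and Serrin-Zou \cite{SZ} treated general $p$ on $\R^n$. By Moser iteration, He-Wang-Wei \cite{HWW} obtained a Cheng-Yau estimate, and hence nonexistence of positive solutions, for $q<\frac{n+3}{n-1}(p-1)$. They suggested that the optimal range is $q<p^*-1$. He-Sun-Wang \cite{HSW1} confirmed this, and gradient estimates are now available in the same range (see \cite{Lu,HSWZ}). Recently He-Sun-Wang \cite{HSW2} proved that for $q=p^*-1$ a positive solution exists only if $M$ is Euclidean. Thus on every other manifold the Liouville theorem reaches the Sobolev exponent, and one may ask whether it goes further when $M$ is much smaller than $\R^n$ at infinity.

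Volume growth alone also yields Liouville theorems. Grigor'yan-Sun \cite{GrS} for $p=2$, and Sun \cite{Sun} for general $p$, showed that if $V(r)\leq Cr^k$ with $k>p$, then there is no positive supersolution for $p-1<q\leq k(p-1)/(k-p)$; they allow a logarithmic factor as well. For $p=2$ and $\ric\geq0$, Grigor'yan-Sun-Verbitsky \cite{GSV} characterized the existence of supersolutions by a volume integral.

It is natural to expect more for the equation than for the inequality. The product of a compact manifold and $\R^k$ has volume growth $r^k$, and positive solutions depending only on the second factor are excluded for all $q<kp/(k-p)-1$. For $p<k<n$ this number exceeds both of the thresholds above. We shall see that no such improvement holds in general, even for positive sectional curvature and small solutions of finite energy.

We write $f\asymp h$ if $f/h$ lies between two positive constants. A continuous function $\V:[1,\infty)\to(0,\infty)$ is called \emph{admissible} if, for some $C>0$,
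\begin{align}\label{adm}
C^{-1}\,\frac Rr\leq\frac{\V(R)}{\V(r)}\leq C\left(\frac Rr\right)^n\qquad\text{for }1\leq r\leq R.
\end{align}
We say that $M$ has \emph{volume growth} $\V$ if $V\asymp\V$ on $[1,\infty)$. The volume function of every manifold with $\ric\geq0$ is admissible (Lemma~\ref{volume}). Our first result is the following.

\begin{thm}\label{thm1}
Let $n\geq3$, $p>1$, $a>0$, $q\in\R$, and let $\V$ be admissible. There is a complete noncompact $n$-manifold with $\ric\geq0$ and volume growth $\V$ on which \eqref{equ0} has a positive solution if and only if $p<n$ and one of the following holds:
\begin{enumerate}
\item $q=p^*-1$ and $\V(r)\asymp r^n$;
\item $q>p^*-1$ and
\begin{align}\label{crit}
\int_1^\infty\left(\frac{r^{pq}}{\V(r)^{q-p+1}}\right)^{\frac1{p-1}}\frac{dr}r<\infty.
\end{align}
\end{enumerate}
In case {\rm(2)} the manifold can be taken to be $\R^n$ with a real analytic metric of positive sectional curvature, and the solution can be taken bounded and of finite energy, that is, with $\int_M(|\nabla v|^p+v^{q+1})<\infty$.
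\end{thm}

For powers with a logarithmic correction the criterion reads as follows.

\begin{cor}\label{cor2}
Let $1<k<n$ and $b\in\R$. Some complete $n$-manifold with $\ric\geq0$ and volume growth $r^k\log^b(er)$ carries a positive solution of \eqref{equ0} if and only if $p<n$, $q>p^*-1$, and either
$$
k>\frac{pq}{q-p+1},\qquad\text{or}\qquad k=\frac{pq}{q-p+1}\ \text{ and }\ b>\frac{p-1}{q-p+1}.
$$
\end{cor}

The manifold in Theorem~\ref{thm1} depends on $p$ and $q$. If only the order of growth is prescribed, one manifold serves for all exponents.

\begin{thm}\label{thm2}
Let $n\geq3$ and $1<k<n$. There is a complete real analytic metric of positive sectional curvature on $\R^n$ such that
$$
V(r)\leq Cr^k\quad(r\geq1),\qquad\lim_{r\to\infty}\frac{\log V(r)}{\log r}=k,
$$
and such that, for all $p>1$, $a>0$ and $q\in\R$, equation \eqref{equ0} has a positive solution if and only if
\begin{align}\label{range}
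p<k\qquad\text{and}\qquad q>\max\left\{\frac{np}{n-p}-1,\ \frac{k(p-1)}{k-p}\right\}.
\end{align}
When \eqref{range} holds, there is a sequence of positive solutions $v_j$ of finite energy with $\sup v_j\to0$.
\end{thm}

\begin{rem}
We comment on the meaning and the scope of these results.
\begin{enumerate}
\item The two exponents in \eqref{range} agree at $k=n+1-n/p$. For larger $k$, the bound $V(r)\leq Cr^k$ excludes no supercritical exponent at all.
\item For $p=2$ the borderline growth in Corollary~\ref{cor2} is $r^{2q/(q-1)}\log^{1/(q-1)}r$, as in \cite{GrS}. For each supercritical $q$ this growth therefore remains sharp for the equation, and within the class of positively curved manifolds.
\item The new part of the theorems is existence. Nonexistence follows from \cite{HSW1,HSW2} and from a potential theoretic argument of known type, which we include. We do not obtain a criterion for existence on an arbitrary given manifold.
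\end{enumerate}
\end{rem}

Our examples are rotationally symmetric. Radial equations with a weight have long been studied by Pohozaev identities and shooting; see \cite{KYY,YY}, and \cite{MS} for negatively curved models. It is also known that supercritical equations have fast decaying solutions in exterior domains \cite{DPMW}. We borrow both ideas. The point here is that the radial Neumann problem \emph{outside} a ball of $\R^n$ is a collapsed limit of problems on positively curved manifolds: one closes a truncated thin cone by a short cap. A fast decaying solution of the limit problem survives when the cap is put back and the far end of the cone is replaced by any end satisfying \eqref{crit}.

Section 2 collects the known results we use and reduces the problem to an integral equation. In Section 3 we prove the necessity of \eqref{crit}, study the exterior problem, solve the integral equation near it, and construct the metrics.

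\section{Preliminaries}
For $q\neq p-1$, multiplying $v$ by a constant reduces \eqref{equ0} to the case $a=1$. We assume $a=1$ whenever $q>p-1$, and we put
$$
\theta=\frac1{p-1},\qquad\gamma=\frac q{p-1},\qquad\sigma=(n-1)(\gamma-1).
$$

\begin{defn}
A positive solution of \eqref{equ0} is a positive function $v\in C^1(M)$ such that
$$
\int_M|\nabla v|^{p-2}\langle\nabla v,\nabla\eta\rangle=a\int_Mv^q\eta\qquad\text{for all }\eta\in C_0^\infty(M).
$$
\end{defn}

We shall use the following theorems of He-Sun-Wang.

\begin{lem}[\cite{HSW1,HSW2}]\label{known}
Let $\ric\geq0$ and $1<p<n$, and suppose that \eqref{equ0} has a positive solution on $M$. Then $q\geq p^*-1$. If $q=p^*-1$, then $M$ is isometric to $\R^n$.
\end{lem}

We also need the weak Harnack inequality. It follows by Moser iteration from volume doubling and the Poincar\'e inequality; see \cite{Tru,BB}.

\begin{lem}\label{harnack}
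Let $\ric\geq0$. There are $s>p-1$ and $C>0$, depending only on $n$ and $p$, such that every positive $u\in C^1(M)$ with $\Delta_pu\leq0$ satisfies
$$
\int_{B_r}u^s\leq CV(r)\Big(\inf_{B_r}u\Big)^s\qquad\text{for all }r>0.
$$
\end{lem}

The next lemma contains standard consequences of the Bishop-Gromov theorem.

\begin{lem}\label{volume}
If $\ric\geq0$, then $V$ satisfies \eqref{adm}, and $V(2r)-V(r)\geq c(n)V(2r)$ for all $r>0$.
\end{lem}

\begin{proof}
The upper bound in \eqref{adm} is the Bishop-Gromov inequality. For the lower bound we may assume $R\geq2r$. Take $x$ at distance $R$ from the base point. Then $B_r\subset B_{R+r}(x)\setminus B_{R-r}(x)$ and $B_{R+r}(x)\subset B_{3R}$, so
$$
V(r)\leq\left(1-\Big(\frac{R-r}{R+r}\Big)^n\right)V(3R)\leq\frac{2nr}R\,3^nV(R).
$$
Finally, $B_{2r}\setminus B_r$ contains a ball $B_{r/2}(y)$, and $B_{2r}\subset B_{4r}(y)$.
\end{proof}

By a \emph{profile} we mean a continuous concave function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi>0$ on $(0,\infty)$. It is nondecreasing and satisfies $\varphi(2r)\leq2\varphi(r)$. We associate with it
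\begin{align}\label{wG}
w=\varphi^{n-1},\qquad G(r)=\int_r^\infty w^{-\theta}\,ds.
\end{align}
Profiles are turned into metrics by the following smoothing.

\begin{lem}\label{smooth}
Let $\psi$ be a Lipschitz profile which is not linear, and let $\epsilon>0$. There is a profile $\varphi$ with $|\varphi-\psi|\leq\epsilon$ such that
$$
g_\varphi=dr^2+\Big(\frac{\varphi(r)}{\varphi'(0)}\Big)^2g_{\mathbb S^{n-1}}
$$
is a complete real analytic metric of positive sectional curvature on $\R^n$. Its balls about the origin satisfy $V(r)\asymp r\varphi(r)^{n-1}$.
\end{lem}

\begin{proof}
Extend $\psi$ to an odd function and set $\varphi=\psi*\Gamma$, where $\Gamma$ is a centered Gaussian density. Since $\psi$ is Lipschitz, $|\varphi-\psi|\leq\epsilon$ if the variance is small. The function $\varphi$ is odd and real analytic, and $\varphi'>0$. On $(0,\infty)$, $\mu=-\psi''$ is a finite nonzero positive measure. Hence
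$$
\varphi''(r)=-\int_0^\infty\big(\Gamma(r-s)-\Gamma(r+s)\big)\,d\mu(s)<0\qquad(r>0),
$$
and $\varphi'''(0)=2\int_0^\infty\Gamma'\,d\mu<0$.

Put $f=\varphi/\varphi'(0)$. Then $f(r)^2=r^2+r^4h(r^2)$ with $h$ analytic, so
$$
g_\varphi=|dx|^2+h(|x|^2)\big(|x|^2|dx|^2-\langle x,dx\rangle^2\big)
$$
is analytic, and it is clearly complete. For $r>0$ its sectional curvatures lie between the positive numbers $-f''/f$ and $(1-f'^2)/f^2$. At the origin they equal $-f'''(0)>0$. Concavity gives $\frac1nrf(r)^{n-1}\leq\int_0^rf^{n-1}\leq rf(r)^{n-1}$.
\end{proof}

A \emph{fast decaying solution} for a profile $\varphi$ is a bounded positive function $v$ on $[0,\infty)$ such that
\begin{align}\label{radial}
v(r)=\int_r^\infty\Big(\frac Fw\Big)^\theta ds,\qquad F(r)=\int_0^rwv^q\,ds,\qquad F(\infty)<\infty.
\end{align}

\begin{lem}\label{reduce}
Let $q>p-1$, let $\varphi$ be given by Lemma~\ref{smooth}, and let $c,\rho>0$. If $\tilde v$ is a fast decaying solution for the profile $r\mapsto c\,\varphi(\rho r)$, then
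$$
v(r)=\rho^{-\frac p{q-p+1}}\,\tilde v(r/\rho)
$$
is a bounded positive solution of \eqref{equ0} on $(\R^n,g_\varphi)$ with finite energy.
\end{lem}

\begin{proof}
A change of variables shows that $v$ satisfies \eqref{radial} for $\varphi$. Thus $w|v'|^{p-2}v'=-F$ and $F'=wv^q$, which is \eqref{equ0} away from the origin. Since $w$ is nondecreasing, $F/w\leq rv(0)^q$. So $v'(r)\to0$ as $r\to0$, the function $v$ is $C^1$ on $\R^n$, and the equation holds weakly across the origin. Moreover $\int w|v'|^p=\int F|v'|$ and $\int wv^{q+1}$ are both at most $F(\infty)v(0)$.
\end{proof}

\section{Proof of the main theorems}

\subsection{The volume obstruction}
For $p=2$ the following lemma is contained in \cite{GSV}.

\begin{lem}\label{necessary}
Let $\ric\geq0$ and suppose that \eqref{equ0} has a positive solution $v$ on $M$. Then $p<n$. If $q>p-1$, then \eqref{crit} holds with $\V=V$.
\end{lem}

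\begin{proof}
Let $u\in C^1(M)$ be positive with $-\Delta_pu=f\geq0$. We first recall the proof of the known estimate
\begin{align}\label{flux}
\int_{B_r}f\leq Cr^{-p}V(r)\Big(\inf_{B_r}u\Big)^{p-1}
\end{align}
(see also \cite[(2.8)]{HSWZ}). With $s$ as in Lemma~\ref{harnack}, fix $\tau\in(0,p-1)$ such that $(1+\tau)(p-1)\leq s$. Testing with $\eta^pu^{-\tau}$, where $\eta$ is a cut-off function, gives
$$
\int_{B_{2r}}u^{-1-\tau}|\nabla u|^p\leq Cr^{-p}\int_{B_{3r}}u^{p-1-\tau}.
$$
Testing with a cut-off function and using H\"older's inequality gives
$$
\int_{B_r}f\leq\frac Cr\left(\int_{B_{2r}}u^{-1-\tau}|\nabla u|^p\right)^{\frac{p-1}p}\left(\int_{B_{2r}}u^{(1+\tau)(p-1)}\right)^{\frac1p}.
$$
These two inequalities, Lemma~\ref{harnack} and volume doubling imply \eqref{flux}.

If $p\geq n$, then $r^{-p}V(r)$ is bounded for $r\geq1$. We apply \eqref{flux} to $u=v-\inf_Mv+\epsilon$, and let $r\to\infty$ and then $\epsilon\to0$. This gives $\int_Mv^q=0$, which is impossible. So $p<n$.

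Now let $q>p-1$, so that $\gamma>1$. Put $r_i=2^i$ and $\mu_i=\int_{B_{r_i}}v^q$. By Lemma~\ref{volume} and \eqref{flux},
$$
\mu_i-\mu_{i-1}\geq cV(r_i)\Big(\inf_{B_{r_i}}v\Big)^q\geq c\,r_i^{p\gamma}V(r_i)^{1-\gamma}\mu_i^\gamma.
$$
Therefore
$$
c\sum_{i\geq1}r_i^{p\gamma}V(r_i)^{1-\gamma}\leq\sum_{i\geq1}\frac{\mu_i-\mu_{i-1}}{\mu_i^\gamma}\leq\int_{\mu_0}^\infty\frac{dt}{t^\gamma}<\infty.
$$
By volume doubling this is equivalent to \eqref{crit}.
\end{proof}

\subsection{A bound for the flux in the exterior problem}
In this subsection and the next two we assume $1<p<n$ and $q>p^*-1$. Set
$$
\nu=\frac{n-p}{p-1},\qquad G_*(t)=\int_t^\infty s^{-(n-1)\theta}ds=\frac{t^{-\nu}}\nu.
$$
Since $p^*-1>n(p-1)/(n-p)$, we have
\begin{align}\label{exponents}
\gamma>1,\qquad\sigma-q-1=q\nu-n>0.
\end{align}
The next lemma is the only step of the construction that needs more than \eqref{exponents}.

\begin{lem}\label{exterior}
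There is $m_0=m_0(n,p,q)>0$ with the following property. If $m>0$ and the nonnegative functions $v$ and $F$ satisfy
\begin{align}\label{cone}
v(t)=\int_t^\infty\Big(\frac{F(s)}{s^{n-1}}\Big)^\theta ds,\qquad F(t)=m-\int_t^\infty s^{n-1}v^q\,ds
\end{align}
for all $t>1$, then $m\leq m_0$.
\end{lem}

\begin{proof}
All constants in this proof depend only on $n$, $p$ and $q$. By \eqref{cone}, $v$ and $F$ are positive and smooth, $v$ decreases, $F$ increases, and $v\leq m^\theta G_*$. Monotonicity and $F\geq0$ give
$$
F(2)\geq v(2)^q,\qquad v(2)\geq F(2)^\theta G_*(2).
$$
As $\gamma>1$, it follows that $F(2)\leq C$ and $v(2)\leq C$.

Consider the Pohozaev function
$$
P(t)=t^n\left(\frac{p-1}p|v'|^p+\frac{v^{q+1}}{q+1}\right)-\frac{n-p}p\,vF.
$$
The expression in brackets has derivative $-(n-1)|v'|^p/t$, and $(vF)'=t^{n-1}(v^{q+1}-|v'|^p)$. Hence
$$
P'(t)=-\left(\frac{n-p}p-\frac n{q+1}\right)t^{n-1}v^{q+1},
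$$
and the constant in brackets is positive because $q+1>p^*$. The bounds $F\leq m$ and $v\leq m^\theta G_*$ show that $P(t)\to0$ as $t\to\infty$. Since $P(2)\leq C$, we obtain
\begin{align}\label{upper}
\int_2^\infty t^{n-1}v^{q+1}\,dt\leq C.
\end{align}

On the other hand, $v\leq m^\theta G_*$ and \eqref{exponents} give $m-F(t)\leq C_1m^\gamma t^{n-q\nu}$. Define $T$ by $C_1m^{\gamma-1}T^{n-q\nu}=\frac12$. Then $m$ is a constant times a positive power of $T$, and
$$
m^\theta T^{-\nu}=c\,T^{-\frac p{q-p+1}}.
$$
It suffices to bound $T$, so assume $T\geq2$. On $[T,\infty)$ we have $F\geq m/2$, and thus $v\geq(m/2)^\theta G_*$. Consequently
$$
\int_T^\infty t^{n-1}v^{q+1}\,dt\geq c\,T^n\big(m^\theta T^{-\nu}\big)^{q+1}=c'\,T^{\,n-\frac{p(q+1)}{q-p+1}}.
$$
The last exponent is positive because $q+1>p^*$. Comparison with \eqref{upper} bounds $T$.
\end{proof}

\subsection{Estimate of the contribution of the end}

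\begin{lem}\label{tail}
There is $C=C(n,p,q)$ such that every profile $\varphi$ satisfies
$$
\int_R^\infty wG^q\,dr\leq C\int_R^\infty r^q\varphi^{-\sigma}\,dr\qquad\text{for all }R>0.
$$
\end{lem}

\begin{proof}
For $i\geq0$ put $R_i=2^iR$, $w_i=w(R_i)$, $g_i=R_iw_i^{-\theta}$ and
$$
b_i=R_iw_ig_i^q=R_i^{q+1}\varphi(R_i)^{-\sigma}.
$$
On $[R_i,R_{i+1}]$ we have $w\leq2^{n-1}w_i$ and $G\leq\sum_{l\geq i}g_l$. Also $R_iw_i\leq2^{i-l}R_lw_l$ for $l\geq i$. Therefore
\begin{align*}
\int_{R_i}^{R_{i+1}}wG^q\,dr&\leq C\Big(\sum_{l\geq i}2^{\frac{i-l}q}b_l^{1/q}\Big)^q\\
&\leq C\sup_{l\geq i}2^{\frac{i-l}2}b_l\leq C\sum_{l\geq i}2^{\frac{i-l}2}b_l.
\end{align*}
The sum over $i$ is at most $C\sum_lb_l$. Since $\varphi(R_{l+1})\leq2\varphi(R_l)$, each $b_l$ is at most $C\int_{R_l}^{R_{l+1}}r^q\varphi^{-\sigma}dr$.
\end{proof}

\subsection{The fixed point argument}
We now come to the main step.

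\begin{lem}\label{main}
Let $\varphi_j$ be profiles such that
\begin{gather}
\lim_{j\to\infty}\varphi_j(r)=1+r\qquad\text{for every }r>0,\label{H1}\\
\lim_{R\to\infty}\limsup_{j\to\infty}\int_R^\infty r^q\varphi_j^{-\sigma}\,dr=0.\label{H2}
\end{gather}
There is $A=A(n,p,q)$ such that, for all large $j$, the profile $\varphi_j$ has a fast decaying solution bounded by $A$.
\end{lem}

\begin{proof}
Define $w_j$ and $G_j$ by \eqref{wG}, and put $w_\infty=(1+r)^{n-1}$ and $G_\infty(r)=G_*(1+r)$. By monotonicity and \eqref{H1}, $w_j\to w_\infty$ locally uniformly on $(0,\infty)$. Lemma~\ref{tail}, \eqref{H2} and the inequality $Rw_j(R)G_j(2R)^q\leq\int_R^{2R}w_jG_j^q$ give
\begin{align}\label{tight}
\lim_{R\to\infty}\limsup_{j\to\infty}\left(G_j(R)+\int_R^\infty w_jG_j^q\,dr\right)=0.
\end{align}
Hence, for every $r>0$,
\begin{align}\label{conv}
G_j(r)\to G_\infty(r),\qquad\int_r^\infty w_jG_j^q\,ds\to\int_r^\infty w_\infty G_\infty^q\,ds.
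\end{align}
We discard finitely many $j$, so that all these quantities are finite. By \eqref{exponents}, $I=\int_0^\infty w_\infty G_\infty^q$ is finite. With $m_0$ from Lemma~\ref{exterior}, fix
$$
m_+=m_0+1,\qquad A=m_+^\theta G_\infty(0)+1,
$$
and fix $m_-\in(0,m_+)$ with $m_-^\gamma I<m_-$.

For $m\in[m_-,m_+]$ we study the truncated system
\begin{align}\label{system}
\begin{split}
v(r)&=\int_r^\infty\Big(\frac{F^+}{w_j}\Big)^\theta ds\qquad(r>0),\\
F(r)&=m-\int_r^\infty w_j\min\{v,A\}^q\,ds\qquad(r\geq0),
\end{split}
\end{align}
where $F^+=\max\{F,0\}$. For any solution, $F$ is nondecreasing, $F\leq m$ and $0<v\leq m^\theta G_j$. We look for a solution with $F(0)=0$.

\medskip
\textbf{Step 1:} for large $j$, every solution of \eqref{system} with $m=m_-$ has $F(0)>0$.

For $\epsilon>0$ we have
$$
m_--F(0)\leq A^q\epsilon\,w_j(\epsilon)+m_-^\gamma\int_\epsilon^\infty w_jG_j^q\,ds.
$$
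By \eqref{conv}, the right-hand side tends to a number not exceeding $A^q\epsilon(1+\epsilon)^{n-1}+m_-^\gamma I$. This is less than $m_-$ if $\epsilon$ is small.

\medskip
\textbf{Step 2:} for large $j$, every solution of \eqref{system} with $m=m_+$ has $F(0)<0$.

Otherwise there are solutions $(v_j,F_j)$, along a subsequence, with $m=m_+$ and $0\leq F_j\leq m_+$. By Helly's theorem we may assume that $F_j\to F$ pointwise. Bounded convergence on compact subintervals of $(0,\infty)$, together with \eqref{tight}, gives for every $r>0$
$$
v_j(r)\to v(r):=\int_r^\infty\Big(\frac F{w_\infty}\Big)^\theta ds\leq m_+^\theta G_\infty(0)<A.
$$
Using $v_j\leq m_+^\theta G_j$ and \eqref{tight} once more, we get
$$
F(r)=m_+-\int_r^\infty w_\infty v^q\,ds.
$$
In the variable $t=1+r$ this is a nonnegative solution of \eqref{cone} with $m=m_+>m_0$, contrary to Lemma~\ref{exterior}.

\medskip
\textbf{Step 3:} for large $j$, system \eqref{system} has a solution with $m\in[m_-,m_+]$ and $F(0)=0$.

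Fix $j$ for which Steps 1 and 2 apply. Consider the closed convex set
$$
K=\{F\in C([0,\infty]):F\leq m_+\}\times[m_-,m_+],
$$
where $C([0,\infty])$ carries the supremum norm. Given $(F,m)\in K$, define $v$ by the first line of \eqref{system}, and let $\tilde F$ be the right-hand side of the second line. Let $\tilde m$ be the point of $[m_-,m_+]$ closest to $m+\tilde F(0)$. Then $(F,m)\mapsto(\tilde F,\tilde m)$ maps $K$ into itself.

The two integrands in \eqref{system} are dominated by $m_+^\theta w_j^{-\theta}$ and by
$$
H=w_j\min\{m_+^\theta G_j,A\}^q\in L^1(0,\infty),
$$
respectively. So the map is continuous, by dominated convergence. Its image is relatively compact, because $\tilde F(\infty)=m$ and $|\tilde F(s)-\tilde F(r)|\leq\int_r^sH$ for $0\leq r\leq s\leq\infty$. Schauder's theorem provides a fixed point, which solves \eqref{system}. If $F(0)<0$, then $\tilde m=m$ forces $m=m_-$, contrary to Step 1. If $F(0)>0$, it forces $m=m_+$, contrary to Step 2. Hence $F(0)=0$.

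\medskip
\textbf{Step 4:} for large $j$, this solution satisfies $v\leq A$.

Since $F(0)=0$ and $w_j$ is nondecreasing, $0\leq F(r)\leq A^qrw_j(r)$. Thus $v$ extends continuously to $r=0$, and for every $\epsilon>0$
$$
v(0)\leq v(\epsilon)+A^\gamma\epsilon^{1+\theta}\leq m_+^\theta G_j(\epsilon)+A^\gamma\epsilon^{1+\theta}.
$$
Choose $\epsilon$ with $A^\gamma\epsilon^{1+\theta}=\frac12$. By \eqref{conv} and the choice of $A$, we have $v(0)<A$ for large $j$. The truncation is then inactive, and \eqref{system} becomes \eqref{radial} with $F(\infty)=m$.
\end{proof}

\subsection{Construction of the metrics}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Suppose that a manifold with $\ric\geq0$ and volume growth $\V$ carries a positive solution. Lemma~\ref{necessary} gives $p<n$, and Lemma~\ref{known} gives $q\geq p^*-1$. In the case of equality the manifold is $\R^n$, so (1) holds. Otherwise (2) holds, by Lemma~\ref{necessary}.

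Conversely, in case (1) the Aubin-Talenti functions solve \eqref{equ0} on $\R^n$. Assume (2). Put
$$
h(r)=\Big(\frac{\V(r)}r\Big)^{\frac1{n-1}}\quad(r\geq1),\qquad\Phi(r)=\inf_{s\geq1}h(s)\Big(1+\frac rs\Big)\quad(r\geq0).
$$
Condition \eqref{adm} says that $h(r)\leq Ch(s)\max\{1,r/s\}$ for all $r,s\geq1$. So $\Phi$ is a positive continuous concave function on $[0,\infty)$, and $h/C\leq\Phi\leq2h$ on $[1,\infty)$. Since $r^qh^{-\sigma}=r^{p\gamma-1}\V^{1-\gamma}$, condition \eqref{crit} is equivalent to
\begin{align}\label{Phi}
\int_1^\infty r^q\Phi^{-\sigma}\,dr<\infty.
\end{align}

Define
$$
\psi_j(r)=\min\{jr,\ 1+r,\ j\Phi(r)\}.
$$
This is a Lipschitz profile, and for each $r>0$ we have $\psi_j(r)=1+r$ for all large $j$. In particular, for large $j$ it is not linear, and $\psi_j\geq2$ on $[1,\infty)$. Let $\varphi_j$ be given by Lemma~\ref{smooth} with $\epsilon=1/j$. Then \eqref{H1} holds. For large $j$ and $R\geq1$,
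$$
\int_R^\infty r^q\varphi_j^{-\sigma}\,dr\leq2^\sigma\int_R^\infty r^{q-\sigma}\,dr+\Big(\frac2j\Big)^\sigma\int_1^\infty r^q\Phi^{-\sigma}\,dr,
$$
so \eqref{H2} follows from \eqref{exponents} and \eqref{Phi}.

Fix a large $j$. By Lemmas~\ref{main} and \ref{reduce}, $(\R^n,g_{\varphi_j})$ carries a bounded positive solution of finite energy. Since $\Phi(r)\leq h(1)(1+r)$, we have $\varphi_j\asymp\psi_j\asymp\Phi\asymp h$ on $[1,\infty)$. By Lemma~\ref{smooth} the volume growth is $rh^{n-1}=\V$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor2}]
The function $r^k\log^b(er)$ is admissible and is not comparable to $r^n$. For this function the integral in \eqref{crit} is
$$
\int_1^\infty r^{p\gamma-k(\gamma-1)}\big(\log(er)\big)^{-b(\gamma-1)}\,\frac{dr}r.
$$
When $\gamma>1$ it converges precisely in the two cases listed. So the assertion follows from Theorem~\ref{thm1}.
\end{proof}

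\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Put
$$
\kappa=\frac{k-1}{n-1}\in(0,1),\qquad r_i=2^{i^2},\qquad\lambda_i=\frac{r_{i+1}}{r_i}=2^{2i+1}\qquad(i\geq0).
$$
Let $\psi$ be the piecewise linear interpolation of $r^\kappa$ at the points $0,r_0,r_1,\ldots$. It is a Lipschitz profile. Let $\varphi$ be given by Lemma~\ref{smooth} with $\epsilon=\frac12$, so that $\psi/2\leq\varphi\leq2\psi$ on $[1,\infty)$. We show that $g_\varphi$, which depends only on $n$ and $k$, has the required properties.

On $[r_i,r_{i+1}]$ we have $r_i^\kappa\leq\psi(r)\leq r^\kappa$, and hence $c\,r_i^k\leq V(r)\leq Cr^k$. As $\log r_{i+1}/\log r_i\to1$, the assertions about the volume follow.

Suppose that a positive solution exists. The manifold is not flat, so Lemmas~\ref{necessary} and \ref{known} give $p<n$ and $q>p^*-1$. Lemma~\ref{necessary} and $V(r)\leq Cr^k$ then give $\int_1^\infty r^{k-\gamma(k-p)-1}dr<\infty$, that is, $\gamma(k-p)>k$. This proves \eqref{range}.

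Now assume \eqref{range}. Define $\rho_i>0$ by
$$
\psi(r)=r_i^\kappa\Big(1+\frac{r-r_i}{\rho_i}\Big)\qquad\text{on }[r_i,r_{i+1}].
$$
Explicitly, $\rho_i=r_i(\lambda_i-1)/(\lambda_i^\kappa-1)$. Thus
\begin{align}\label{rho}
\rho_i\geq r_i,\qquad\rho_i\asymp r_i\lambda_i^{1-\kappa}=r_{i+1}\lambda_i^{-\kappa},
\end{align}
and so $r_i/\rho_i\to0$ and $r_{i+1}/\rho_i\to\infty$. It follows that the profiles
$$
\varphi_j(r)=r_j^{-\kappa}\varphi(\rho_jr)
$$
satisfy \eqref{H1}.

To verify \eqref{H2}, put $e_i=\rho_i^{q+1}r_i^{-\kappa\sigma}$. By \eqref{rho} and $\lambda_{i+1}=4\lambda_i$,
$$
\frac{e_{i+1}}{e_i}\asymp\lambda_i^{q+1-\kappa\sigma}=\lambda_i^{k-\gamma(k-p)},
$$
which tends to zero by \eqref{range}. Hence $e_j^{-1}\sum_{i>j}e_i\to0$. Since $\rho_i\geq r_i$, we have $\psi(s)\geq r_i^\kappa\max\{1,s/\rho_i\}$ on $[r_i,r_{i+1}]$. With \eqref{exponents} this yields $\int_{r_i}^{r_{i+1}}s^q\psi^{-\sigma}ds\leq Ce_i$. For $R\geq1$ we conclude that
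\begin{align*}
\int_R^\infty r^q\varphi_j^{-\sigma}\,dr&\leq\frac{2^\sigma}{e_j}\int_{R\rho_j}^\infty s^q\psi^{-\sigma}\,ds\\
&\leq2^\sigma\int_R^\infty r^{q-\sigma}\,dr+\frac C{e_j}\sum_{i>j}e_i,
\end{align*}
which gives \eqref{H2}.

By Lemmas~\ref{main} and \ref{reduce}, for every large $j$ there is a positive solution $v_j$ of finite energy on $(\R^n,g_\varphi)$ with
$$
\sup v_j\leq A\,\rho_j^{-\frac p{q-p+1}}.
$$
The right-hand side tends to zero, and the proof is complete.
\end{proof}

\end{document}
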